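# A short proof of the scaling limit of the GREM-like trap model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes, Gava and Gayrard proved that the GREM-like trap model, with finely tuned volumes and on the extreme time scale, converges to a $K$-process on a tree. We give a short proof of this theorem and of their infinite volume limit for deterministic parameters, under the same hypotheses and in the same topology. All the processes are read off a single tree of Poisson marks. Convergence of the dynamics then follows from a first moment identity and Scheffé's lemma, and convergence of the environment from dominated convergence.

## 1. Introduction

Trap models are Markov chains with heavy tailed random parameters, used as simplified pictures of spin glass dynamics at low temperature. For the model on the complete graph [2], Fontes and Mathieu [8] identified the limit on the time scale of the deepest traps, the $K$-process. Sasaki and Nemoto [12] proposed a hierarchical model associated with the GREM. Fontes, Gava and Gayrard [5] proved that it converges to a $K$-process on a tree when the volumes of the levels are finely tuned. Later work has treated aging on shorter time scales [10], infinitely many levels [9], a dynamics of the two-level GREM itself [6], and the tree model of Bouchaud and Dean [7]. We know of no proof of the theorem of [5] other than the original one.

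The model moves on the leaves of a tree with $k$ levels. A visit of the process to a vertex consists of a geometric number of visits to uniformly chosen children of that vertex, and a visit to a leaf lasts an exponential time. The visits thus form a branching tree, which the trajectory traverses from left to right.

We give a new proof of the main result of [5], Theorem 5.2 there and Theorem 5.1 below. We also recover the deterministic result behind it, Theorem 5.4 there and Theorem 5.3 below. The proof in [5] shows by induction on $k$ that the clock and the trajectory of each level converge. It estimates separately the contribution of certain "extra marks" and their descendants, and it uses two lemmas saying that a large coordinate forces the later ones to be large. For the environment, it splits each of $k$ nested sums into three ranges. Three observations allow us to omit these steps.

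1. The visits of all the finite models and of the limit can be selected from one countable set. Each fixed visit is eventually selected in finite volume exactly when it is selected in the limit. Since first moments are explicit products, Scheffé's lemma turns this into $L^1$ convergence, at all levels at once.
2. In bounded time, only finitely many visits are made to vertices whose *last* coordinate is at most $m$, whatever the earlier coordinates are. These visits determine the trajectory up to an error $1/m$.
3. The random weights of all volumes are bounded by a single summable random cascade.

Several ingredients are borrowed. Poisson marks, a forest of marks with geometric offspring, piecewise linear time changes and the coupling of environments through order statistics all appear in [5]; that coupling goes back to [11]. Describing each coordinate of the $K$-process by a family of intervals is done in [9, Section 2]. Cascades of point processes describe the clocks in [10], and the construction in [7] uses fresh Poisson processes in each sojourn. Fractional moments are a standard tool for cascades. No result of these papers is assumed: we quote only textbook facts, stated where they are used.

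Section 2 defines the model and Section 3 represents it by its visits. Section 4 shows that the same representation gives the $K$-process in infinite volume. The limit theorems are stated and proved in Section 5.

## 2. The model

Fix $k\ge1$. Let $\mathbb N_*=\{1,2,\dots\}$, $\bar{\mathbb N}_*=\mathbb N_*\cup\{\infty\}$, and let $\mathbb T=\bigcup_{j=0}^k\mathbb N_*^j$ be the tree with root $\varnothing$. For $x=(x_1,\dots,x_j)$ we write $|x|=j$, $x|_i=(x_1,\dots,x_i)$ and $xy=(x_1,\dots,x_j,y)$. For a function $f$ on $\mathbb T\setminus\{\varnothing\}$, put
$$
\bar f(x)=\prod_{i=1}^{|x|}f(x|_i),\qquad \bar f(\varnothing)=1 .
$$

Given *volumes* $M_1,\dots,M_k\in\mathbb N_*$, let $\mathbb T^F$ be the set of $x\in\mathbb T$ with $x_i\le M_i$ for all $i\le|x|$. Let $\gamma$ be a positive function on $\mathbb T^F\setminus\{\varnothing\}$. Each vertex of $\mathbb T^F$ that is not a leaf carries a coin, with probability of heads
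$$
p(\varnothing)=0,\qquad p(x)=\frac1{1+M_{|x|+1}\gamma(x)}\quad(1\le|x|<k).
$$

**Definition 2.1.** The *trap model* with these volumes and parameters is the following Markov chain on the leaves of $\mathbb T^F$. It starts at a uniform leaf. At $x$ it waits an exponential time of mean $\gamma(x)$, and then tosses the coins of $x|_{k-1},x|_{k-2},\dots,\varnothing$ in turn until one shows tails. It jumps to a uniform leaf among the descendants of the owner of that coin.

The weights that govern the proof are
$$
w(x)=\gamma(x)+\frac1{M_{|x|+1}}\quad(1\le|x|<k),\qquad w(x)=\gamma(x)\quad(|x|=k), \tag{2.1}
$$
for $x\in\mathbb T^F$. Both $\gamma$ and $w$ are set to $0$ outside $\mathbb T^F$.

By *infinite volume* we mean that $M_1=\dots=M_k=\infty$ and that $\gamma$ is a positive function on $\mathbb T\setminus\{\varnothing\}$ with
$$
\sum_{x\in\mathbb T}\bar\gamma(x)<\infty. \tag{2.2}
$$
In that case $\mathbb T^F=\mathbb T$ and $w=\gamma$.

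As in [5], we give $\bar{\mathbb N}_*^k$ the metric $d(x,x')=\max_j|1/x_j-1/x'_j|$. We let $D$ be the space of càdlàg paths $[0,\infty)\to\bar{\mathbb N}_*^k$ with the Skorohod $J_1$ topology.

## 3. A representation by visits

This section applies in both finite and infinite volume.

Let $\mathcal U$ be the countable tree of words $u=(x_1,i_1)\cdots(x_j,i_j)$, $0\le j\le k$, with letters in $\mathbb N_*^2$. Such a word has *length* $|u|=j$, *site* $x(u)=(x_1,\dots,x_j)$ and *label* $\xi(u)=x_j$. Words of length $k$ are called leaves. Take the following random objects, all independent:

- for each word $u$ with $|u|<k$ and each $y\in\mathbb N_*$, a rate one Poisson process on $(0,\infty)$, with points $\sigma_{u(y,1)}<\sigma_{u(y,2)}<\cdots$;
- for each word $u\neq\varnothing$, a mean one exponential variable $T_u$.

We call $\sigma_v$ the *mark* of $v$. Almost surely, the marks of the children of any word that is not a leaf are distinct and dense in $(0,\infty)$. If neither of $u,v$ is a prefix of the other, write $u\prec v$ when $\sigma_{u|_i}<\sigma_{v|_i}$ at the first $i$ for which the prefixes $u|_i$ and $v|_i$ differ. None of this depends on the volumes or on $\gamma$.

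Put $\ell_\varnothing=\infty$ and $\ell_u=\gamma(x(u))T_u$. A word $v$ is *admissible* if $\xi(v)\le M_{|v|}$.

**Definition 3.1.** The set $\mathcal V$ of *visits* is selected recursively, starting with $\varnothing\in\mathcal V$. If $u\in\mathcal V$ and $|u|<k$, we select all the admissible children of $u$ with mark less than $\ell_u$. In finite volume, if $u\ne\varnothing$, we also select the admissible child with the smallest mark in $[\ell_u,\infty)$.

Every visit that is not a leaf has a selected child. From now on, $z$ denotes a leaf. For $r>0$ and $m\in\mathbb N_*$, let
$$
\mathcal V(r)=\{u\in\mathcal V\setminus\{\varnothing\}:\sigma_{u|_1}\le r\},\qquad
\mathcal A(m,r)=\{u\in\mathcal V(r):\xi(u)\le m\},\qquad
\Theta(r)=\sum_{z\in\mathcal V(r)}\ell_z .
$$

**Lemma 3.2.** *For $r>0$ and $m\le\min_jM_j$,*
$$
E\,\Theta(r)=r\sum_{|x|=k}\bar w(x),\qquad E\,|\mathcal A(m,r)|=rm\sum_{|x|<k}\bar w(x). \tag{3.1}
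$$
*In particular, $\Theta(r)$ and $\mathcal A(m,r)$ are almost surely finite. Moreover, $\Theta(r)\to\infty$ almost surely as $r\to\infty$.*

*Proof.* The event $\{u\in\mathcal V(r)\}$ is independent of $T_u$ and of the marks of the children of $u$. Suppose it occurs, with $x(u)=x$ and $|x|<k$, and let $y\le M_{|x|+1}$. The mean number of children of $u$ with label $y$ and mark less than $\ell_u$ is $\gamma(x)$. In finite volume, the additional child has label $y$ with probability $1/M_{|x|+1}$. So $u$ has on average $w(x)$ selected children with label $y$.

The root has on average $r$ children in $\mathcal V(r)$ with each admissible label. By induction on $|x|$, the mean number of elements of $\mathcal V(r)$ with site $xy\in\mathbb T^F$ is therefore $r\bar w(x)$. Summing gives both identities.

Finally, the sums of $\ell_z$ over the selected leaves extending $(1,i)$, $i\ge1$, are i.i.d. and positive. This gives the last claim. ∎

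For a visit $u\ne\varnothing$, define $I_u=[a_u,b_u)$ by
$$
a_u=\sum_{z\in\mathcal V:\ z\prec u}\ell_z,\qquad b_u=a_u+\sum_{z\in\mathcal V:\ z\text{ extends }u}\ell_z ,
$$
where a word is considered to extend itself. These intervals are nonempty, and by definition
$$
I_v\subset I_u\ \text{ if $v$ extends $u$},\qquad b_u\le a_v\ \text{ if }u\prec v, \tag{3.2}
$$
$$
b_u\le\Theta(r)\ \text{ if }u\in\mathcal V(r),\qquad a_u\ge\Theta(r)\ \text{ otherwise}. \tag{3.3}
$$
Define $X=(X_1,\dots,X_k)$ by
$$
X_j(t)=\begin{cases}\xi(u),&\text{if $t\in I_u$ for a visit $u$ of length $j$},\\ \infty,&\text{if there is no such visit}.\end{cases} \tag{3.4}
$$
By (3.3), for $t<\Theta(r)$ and $y\le m$,
$$
X_j(t)=y\iff t\in I_u\text{ for some }u\in\mathcal A(m,r)\text{ with }|u|=j,\ \xi(u)=y. \tag{3.5}
$$
Replacing the coordinates larger than $m$ by $\infty$ therefore turns $X$ into a right continuous step function with finitely many jumps in bounded time. This moves $X$ by at most $1/m$, so $X\in D$.

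**Lemma 3.3.** *In finite volume, $X$ is the trap model of Definition 2.1.*

*Proof.* Let $u$ be a visit with $1\le|u|=j<k$. The marks of its admissible children form a Poisson process of rate $M_{j+1}$ with i.i.d. uniform labels, and $\ell_u$ is an independent exponential variable of mean $\gamma(x(u))$. So the number $N_u$ of selected children is independent of this sequence of labels, and
$$
P(N_u>i)=\bigl(1-p(x(u))\bigr)^i,\qquad i\ge0.
$$
The same holds at the root, where $N_\varnothing=\infty$. Different visits use independent variables.

The sites of the visits can thus be generated from left to right as follows. A new visit that is not a leaf receives a first child with a uniform label. Whenever a child of $u$ is completed, the coin of $x(u)$ is tossed. Tails gives $u$ another child with a uniform label, and heads completes $u$. Hence the sites of the successive selected leaves $z_1\prec z_2\prec\cdots$ form the jump chain of Definition 2.1, started at a uniform leaf.

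The intervals $I_{z_1},I_{z_2},\dots$ are consecutive and cover $[0,\infty)$, and $X=x(z_i)$ on $I_{z_i}$. Given $\mathcal V$ and its order, their lengths are independent exponential variables with means $\gamma(x(z_i))$. ∎

**Remark 3.4.** In the finite volume construction of [5, Section 3], the additional child is a new mark with a uniform label, placed at the start of the visit. The numbers of children and their labels have the same law as above, and so does the resulting process.

## 4. The $K$-process on a tree

We now work in infinite volume, and recall the definition given in [5].

**Definition 4.1.** Let $K_0\equiv\varnothing$. For $1\le l\le k$, independently of the previous levels, take independent rate one Poisson processes, one for each label $y\in\mathbb N_*$. Let $\mathcal S_l$ be the set of all their points. Let $\xi(s)$ be the label of $s\in\mathcal S_l$, and attach to the points i.i.d. mean one exponential variables $T_s$. Put
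$$
\Gamma_l(r)=\sum_{s\in\mathcal S_l,\ s\le r}\gamma\bigl(K_{l-1}(s),\xi(s)\bigr)T_s,\qquad \varphi_l(t)=\inf\{r\ge0:\Gamma_l(r)>t\}.
$$
The first $l-1$ coordinates of $K_l(t)$ are $K_{l-1}(\varphi_l(t))$. The last one is $\xi(s)$ if $t\in[\Gamma_l(s-),\Gamma_l(s))$ for some $s\in\mathcal S_l$, and $\infty$ otherwise. The process $K_k$ is the *$K$-process* with parameters $\gamma$.

In [5], the condition on $t$ is expressed by saying that $\varphi_l$ equals $s$ on a right neighborhood of $t$, which is equivalent. The next proof also shows that the definition makes sense: almost surely, $K_{l-1}$ has finite coordinates on $\mathcal S_l$, and $\Gamma_l$ is finite and unbounded.

**Lemma 4.2.** *In infinite volume, $X$ is the $K$-process with parameters $\gamma$.*

*Proof.* Let $X^l$, $I^l_u=[a^l_u,b^l_u)$ and $\Theta^l$ be the objects of Section 3 built from the words of length at most $l$. Put $X^0\equiv\varnothing$ and $I^0_\varnothing=[0,\infty)$. We show that $X^l$ is obtained from $X^{l-1}$ by the step in Definition 4.1.

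For the visits $u$ of length $l-1$, the intervals $I^{l-1}_u$ are disjoint and have lengths $\ell_u$, and $X^{l-1}=x(u)$ on $I_u^{l-1}$. They cover $[0,\infty)$ up to a Lebesgue null set. Indeed, for $l\ge2$, those with $u\in\mathcal V(r)$ lie in $[0,\Theta^{l-1}(r))$ and have total length $\Theta^{l-1}(r)$, which tends to $\infty$ with $r$.

For a visit $v$ of length $l$ with parent $u$, put
$$
s_v=a_u^{l-1}+\sigma_v\in I_u^{l-1}.
$$
Condition on all the variables indexed by words of length less than $l$. The points $s_v$ with a given label form independent rate one Poisson processes on the intervals $I_u^{l-1}$, hence a rate one Poisson process on the half line. These processes are independent for different labels, and their points carry the i.i.d. variables $T_v$. This conditional law does not depend on the conditioning, so we may use these points as $\mathcal S_l$. Then
$$
\Gamma_l(r)=\sum_{v:\ s_v\le r}\ell_v .
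$$

By (3.2), the points $s_v$ are ordered like the words $v$. Also, for a visit $u$ with $1\le|u|<l$, we have $v\prec u$ exactly when $s_v<a_u^{l-1}$, and $v$ extends $u$ exactly when $s_v\in I_u^{l-1}$. Therefore
$$
I_v^l=[\Gamma_l(s_v-),\Gamma_l(s_v)),\qquad
I_u^l=[\Gamma_l(a_u^{l-1}-),\Gamma_l(b_u^{l-1}-))=\{t:\varphi_l(t)\in I_u^{l-1}\}.
$$
The last equality holds because $\varphi_l(t)\ge a$ if and only if $t\ge\Gamma_l(a-)$. By (3.4), the formula for $I_v^l$ identifies the last coordinate of $X^l$, and the formula for $I_u^l$ identifies the others. ∎

**Lemma 4.3.** *In infinite volume, the endpoints $a_u,b_u$, $u\in\mathcal V\setminus\{\varnothing\}$, are almost surely positive and pairwise distinct.*

*Proof.* Since marks are dense, every visit $u\neq\varnothing$ has selected siblings on both sides, and there is a selected sibling between any two selected siblings. All their intervals have positive length. By (3.2), it follows that $a_u>0$, that $a_u<a_v<b_v<b_u$ when $v\neq u$ extends $u$, and that $b_u<a_v$ when $u\prec v$. ∎

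## 5. Convergence

### 5.1. The scaling limit

Let $0<\alpha_1<\dots<\alpha_k<1$. For each $j$, consider a law on $(0,\infty)$ in the domain of attraction of an $\alpha_j$-stable law. Equivalently [4, Section XIII.6], its tail $G_j(t)$ is regularly varying with index $-\alpha_j$. Put
$$
h_j(s)=\inf\{t\ge0:G_j(t)\le1/s\},\qquad s\ge1.
$$
For large $n$, the *fine tuning* of the volumes is
$$
M_1=n,\qquad M_{j+1}=\lfloor h_j(M_j)\rfloor\quad(1\le j<k). \tag{5.1}
$$
All the volumes tend to infinity with $n$.

Independently for each vertex $x\in\mathbb T^F$ with $|x|=j-1<k$, let $\tau^{(n)}(x1)\ge\dots\ge\tau^{(n)}(xM_j)$ be the order statistics of $M_j$ independent variables with tail $G_j$. Let $c_j^{(n)}>0$ be any constants with
$$
c_j^{(n)}h_j(M_j)\to1, \tag{5.2}
$$
and let $X^{(n)}$ be the trap model with parameters $\gamma^{(n)}(x)=c^{(n)}_{|x|}\tau^{(n)}(x)$.

Independently for each $x\in\mathbb T$ with $|x|=j-1<k$, let $\gamma(x1)>\gamma(x2)>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\alpha_jt^{-1-\alpha_j}\,dt$.

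**Theorem 5.1.** *Almost surely, $\gamma$ satisfies (2.2). If $X$ is the $K$-process with parameters $\gamma$, then*
$$
(X^{(n)},\bar\gamma^{(n)})\Rightarrow(X,\bar\gamma)\qquad\text{in }D\times\ell^1(\mathbb T).
$$

**Remark 5.2.** Theorem 5.2 of [5] is the case $c_j^{(n)}=1/h_j(M_j)$. Convergence in $\ell^1(\mathbb T)$ includes weak convergence of the finite measures $\bar\gamma^{(n)}$ on $\mathbb N_*^k$. Taking quotients, it also includes convergence of each parameter $\gamma^{(n)}(x)$. The factor $\alpha_j$ in the intensity is not displayed in the statement in [5], but it is the normalization used in the proof there.

Condition (5.2) also allows $c_j^{(n)}=1/M_{j+1}$ for $j<k$. Then $X^{(n)}$ is exactly the *GREM-like trap model*, with coins $1/(1+\tau^{(n)}(x))$ and mean waiting times $\tau^{(n)}(x)$, observed at times $t/c_k^{(n)}$.

### 5.2. The infinite volume limit

In this and the next two subsections, the parameters are deterministic and (5.1) is not assumed. A superscript $(n)$ refers to the $n$th finite model, and is omitted from the volumes. Objects without a superscript otherwise refer to infinite volume.

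**Theorem 5.3.** *Let $X^{(n)}$ be trap models with parameters $\gamma^{(n)}$ and weights $w^{(n)}$ given by (2.1). Let $X$ be the $K$-process with parameters $\gamma$ satisfying (2.2). Suppose that, as $n\to\infty$,*
$$
\min_jM_j\to\infty\qquad\text{and}\qquad\sum_{x\in\mathbb T}|\bar w^{(n)}(x)-\bar\gamma(x)|\to0. \tag{5.3}
$$
*Then $X^{(n)}\Rightarrow X$ in $D$.*

We use Scheffé's lemma in the following form. If $f_n,f\ge0$ on a measure space, $f_n\to f$ almost everywhere and $\int f_n\to\int f<\infty$, then $\int|f_n-f|\to0$.

**Remark 5.4.** The hypotheses of [5, Theorem 5.4] imply (5.3); compare Remark 5.5 there. They require first that the volumes diverge, that $\gamma^{(n)}\to\gamma$ pointwise, and that $\sum_{|x|=j}\bar\gamma^{(n)}(x)\to\sum_{|x|=j}\bar\gamma(x)$ for each $j$. By Scheffé's lemma, $\bar\gamma^{(n)}\to\bar\gamma$ in $\ell^1(\mathbb T)$.

Let $\Delta^{(n)}=\bar w^{(n)}-\bar\gamma^{(n)}\ge0$. For $x\in\mathbb T^F$ with $|x|<k$, telescoping gives
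$$
\Delta^{(n)}(x)=\sum_{l=1}^{|x|}\Bigl(\prod_{i<l}\gamma^{(n)}(x|_i)\Bigr)\frac1{M_{l+1}}\prod_{l<i\le|x|}w^{(n)}(x|_i).
$$
The two remaining hypotheses, (5.17) and (5.18) in [5], therefore read
$$
\sum_{|x|=j-1}\Delta^{(n)}(x)\to0,\qquad\sum_{|x|=j-1}\Delta^{(n)}(x)\sum_y\gamma^{(n)}(xy)\to0\qquad(2\le j\le k).
$$
For $j=k$, the second expression equals $\sum_{|x|=k}\Delta^{(n)}(x)$. Hence $\sum_{x\in\mathbb T}\Delta^{(n)}(x)\to0$, and (5.3) follows.

### 5.3. Convergence of the visits

Assume (5.3). Taking quotients, $w^{(n)}\to\gamma$ pointwise, and so $\gamma^{(n)}\to\gamma$ pointwise. By Lemmas 3.3 and 4.2, we may build $X$ and all the $X^{(n)}$ as in Section 3, from the same marks $\sigma_v$ and variables $T_u$. The order $\prec$ is then the same for all of them. For a leaf $z$, put $L_z=\ell_z\mathbf 1\{z\in\mathcal V\}$, and define $L_z^{(n)}$ likewise.

**Lemma 5.5.** *For all $m,r\in\mathbb N_*$,*
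$$
E\,\bigl|\mathcal A^{(n)}(m,r)\,\triangle\,\mathcal A(m,r)\bigr|\to0,\qquad
E\sum_{z:\ \sigma_{z|_1}\le r}\bigl|L_z^{(n)}-L_z\bigr|\to0. \tag{5.4}
$$

*Proof.* We first show that almost surely, for each word $v$,
$$
\mathbf 1\{v\in\mathcal V^{(n)}\}=\mathbf 1\{v\in\mathcal V\}\quad\text{for all large }n. \tag{5.5}
$$
This holds for the root. Suppose it holds for the parent $u$ of $v$. If $u\notin\mathcal V$, both sides of (5.5) eventually vanish, so let $u\in\mathcal V$. Every fixed word is eventually admissible, $\ell_u^{(n)}\to\ell_u$, and almost surely $\sigma_v\ne\ell_u$.

- If $\sigma_v<\ell_u$, then $v\in\mathcal V$. For large $n$ we have $\sigma_v<\ell_u^{(n)}$, so $v\in\mathcal V^{(n)}$.
- If $\sigma_v>\ell_u$, then $v\notin\mathcal V$. By density, $v$ has a sibling $v'$ with $\ell_u<\sigma_{v'}<\sigma_v$. For large $n$, $v'$ is admissible and $\ell_u^{(n)}<\sigma_{v'}<\sigma_v$, so $v\notin\mathcal V^{(n)}$.

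This proves (5.5). Now consider the product of the probability measure with counting measure on $\mathcal U$. By (5.5), the nonnegative functions
$$
\mathbf 1\{u\in\mathcal A^{(n)}(m,r)\}\qquad\text{and}\qquad L_u^{(n)}\,\mathbf 1\{|u|=k,\ \sigma_{u|_1}\le r\}
$$
converge almost everywhere to their infinite volume counterparts. For large $n$ their integrals are given by (3.1), and by (5.3) these converge to the finite integrals of the limits. Scheffé's lemma gives (5.4). ∎

### 5.4. Proof of Theorem 5.3

We use the following criterion [3, Proposition 3.5.3]. Paths $f_n$ converge to $f$ in $D$ if, for every $t_0>0$, there are increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ with
$$
\sup_{t\le t_0}|\lambda_n(t)-t|\to0,\qquad\sup_{t\le t_0}d\bigl(f_n(t),f(\lambda_n(t))\bigr)\to0.
$$

Every subsequence has a further subsequence along which, almost surely, the random variables in (5.4) tend to $0$ for all $m,r\in\mathbb N_*$. It suffices to prove that $X^{(n)}\to X$ almost surely along the latter. Along it, $\mathcal A^{(n)}(m,r)=\mathcal A(m,r)$ for large $n$. Moreover, for $u\in\mathcal A(m,r)$,
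$$
a_u^{(n)}\to a_u,\qquad b_u^{(n)}\to b_u,\qquad\Theta^{(n)}(r)\to\Theta(r),
$$
since each of these is a sum of $L_z^{(n)}$ over a subset of $\{z:\sigma_{z|_1}\le r\}$ that does not depend on $n$.

Fix $t_0$ and $m$, and choose $r$ with $\Theta(r)>t_0$. The finitely many endpoints $a_u,b_u$, $u\in\mathcal A(m,r)$, are positive and distinct by Lemma 4.3. So for large $n$ there is an increasing homeomorphism $\lambda_n$ of $[0,\infty)$ with
$$
\lambda_n(a_u^{(n)})=a_u,\qquad\lambda_n(b_u^{(n)})=b_u\qquad(u\in\mathcal A(m,r)),
$$
which is linear between consecutive prescribed points (including $0$) and has slope one after the last. It satisfies $\sup_t|\lambda_n(t)-t|\to0$ and maps $I_u^{(n)}$ onto $I_u$ for each $u\in\mathcal A(m,r)$.

For large $n$ and all $t\le t_0$, we have $t<\Theta^{(n)}(r)$ and $\lambda_n(t)<\Theta(r)$. By (3.5), $X_j^{(n)}(t)$ and $X_j(\lambda_n(t))$ are then either equal or both larger than $m$, for each $j$. Hence
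$$
\sup_{t\le t_0}d\bigl(X^{(n)}(t),X(\lambda_n(t))\bigr)\le1/m .
$$
Letting $m$ tend to infinity slowly enough with $n$ verifies the criterion. ∎

### 5.5. Proof of Theorem 5.1

We couple the environments so that (5.3) holds almost surely. The only estimate needed is the following.

**Lemma 5.6.** *Let $S_1<S_2<\cdots$ be the points of a rate one Poisson process, and let*
$$
W=\sup_{M\ge1}\ \max_{1\le y\le M}\frac{y\,S_{M+1}}{M\,S_y}.
$$
*Then $W\ge1$, and $EW^\theta<\infty$ for $0<\theta<1$.*

*Proof.* Taking $y=M$ shows that $W\ge1$. We have $W\le AB$, where $A=\sup_MS_{M+1}/M$ and $B=\sup_yy/S_y$. Since $Ee^{S_{M+1}/2}=2^{M+1}$ and $P(S_y<s)\le s^y/y!$, as $t\to\infty$,
$$
P(A>t)\le\sum_{M\ge1}2^{M+1}e^{-tM/2}=O(e^{-t/2}),\qquad
P(B>t)\le\sum_{y\ge1}(e/t)^y=O(1/t).
$$
So $A$ has all moments and $B$ has all moments of order less than one. Hölder's inequality concludes the proof. ∎

We quote three facts on regular variation [1, Theorems 1.5.12, 1.5.2 and 1.5.6]. First, the nondecreasing function $h_j$ is regularly varying with index $1/\alpha_j$. Second, $h_j(\rho s)/h_j(s)\to\rho^{1/\alpha_j}$ as $s\to\infty$, locally uniformly in $\rho>0$. Third, since $1+h_j$ is bounded away from $0$ and $\infty$ on compact sets, Potter's bound holds globally: if $0<\alpha_j^-<\alpha_j<\alpha_j^+$, there is $C<\infty$ such that
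$$
\frac{1+h_j(s)}{1+h_j(t)}\le C\max\bigl\{(s/t)^{1/\alpha_j^-},(s/t)^{1/\alpha_j^+}\bigr\}\qquad(s,t\ge1). \tag{5.6}
$$
Since $\alpha_1<\dots<\alpha_k<1$, we can fix exponents $0<q_0<\dots<q_k=1$ and $\alpha_j^\pm$ with
$$
q_{j-1}<\alpha_j^-<\alpha_j<\alpha_j^+<q_j\qquad(1\le j\le k).
$$

*The coupling.* For each $x\in\mathbb T$ with $|x|=j-1<k$, take an independent rate one Poisson process $(S_y(x))_{y\ge1}$, and let $W(x)$ be the corresponding variable of Lemma 5.6. The ratios $S_y(x)/S_{M_j+1}(x)$, $y\le M_j$, are distributed as uniform order statistics, and $h_j(1/U)$ has tail $G_j$ when $U$ is uniform on $(0,1)$. So we may take
$$
\gamma^{(n)}(xy)=c_j^{(n)}h_j\Bigl(\frac{S_{M_j+1}(x)}{S_y(x)}\Bigr)\quad(xy\in\mathbb T^F),\qquad\gamma(xy)=S_y(x)^{-1/\alpha_j}.
$$
By the law of large numbers, (5.2) and the regular variation of $h_j$, almost surely $\gamma^{(n)}\to\gamma$ pointwise. Hence also $w^{(n)}\to\gamma$ pointwise.

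*A bound uniform in $n$.* By (5.1) and (5.2), both $c_j^{(n)}$ and, for $j<k$, $1/M_{j+1}$ are at most $2/(1+h_j(M_j))$ for large $n$. Apply (5.6) with $s=S_{M_j+1}(x)/S_y(x)$ and $t=M_j$, so that $s/t\le W(x)/y$. For all $n$ beyond a deterministic threshold and all $xy\in\mathbb T^F$,
$$
w^{(n)}(xy)\le2\,\frac{1+h_j(s)}{1+h_j(t)}\le H(x)\,y^{-1/\alpha_j^+},\qquad H(x):=2C\,W(x)^{1/\alpha_j^-}.
$$
Define $g(xy)=H(x)\,y^{-1/\alpha_j^+}$ for all $xy\in\mathbb T$ with $|xy|=j$. Then $\bar\gamma^{(n)}\le\bar w^{(n)}\le\bar g$ on $\mathbb T$. By Lemma 5.6, $EH(x)^{q_{j-1}}<\infty$.

*Summability of the bound.* Let $Z(x)=1$ for $|x|=k$. For $|x|=j-1<k$, let
$$
Z(x)=1+H(x)R(x),\qquad R(x)=\sum_{y\ge1}y^{-1/\alpha_j^+}Z(xy).
$$
Then $Z(\varnothing)=\sum_{x\in\mathbb T}\bar g(x)$. The law of $Z(x)$ depends only on $|x|$, and $H(x)$ is independent of $R(x)$.

We claim that $EZ(x)^{q_{|x|}}<\infty$ for all $x$. This is clear for $|x|=k$. Suppose it holds at level $j$, and let $|x|=j-1$. Since $\alpha_j^+<q_j\le1$, subadditivity of $t\mapsto t^{q_j}$ gives
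$$
ER(x)^{q_j}\le EZ(x1)^{q_j}\sum_{y\ge1}y^{-q_j/\alpha_j^+}<\infty .
$$
As $q_{j-1}<q_j$, it follows that
$$
EZ(x)^{q_{j-1}}\le1+EH(x)^{q_{j-1}}\,ER(x)^{q_{j-1}}<\infty .
$$
This proves the claim. In particular, $\bar g\in\ell^1(\mathbb T)$ almost surely.

*Conclusion.* By dominated convergence on $\mathbb T$, almost surely $\gamma$ satisfies (2.2), and both $\bar w^{(n)}$ and $\bar\gamma^{(n)}$ converge to $\bar\gamma$ in $\ell^1(\mathbb T)$. Theorem 5.3 therefore applies for almost every realization of the processes $S(x)$. Conditionally on these, the environments are deterministic and convergent, so $(X^{(n)},\bar\gamma^{(n)})\Rightarrow(X,\bar\gamma)$. Integrating a bounded continuous test function over the environment completes the proof. ∎
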